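# Sharp Orders and Exponents in Costa's Inequality for Rényi Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract**—By Costa's inequality, Shannon entropy power is concave in the variance of added Gaussian noise. The Rényi entropy of order $\alpha$ is known to be concave in this variance for $0<\alpha\le3$ on the line, and for $1\le\alpha\le2$ in every dimension. We prove that the second range cannot be enlarged: every other order fails in high dimension. In dimension $d$ the valid orders form an interval. Its left endpoint is exactly $2(d-1)^2/(2d^2+1)$, while its right endpoint is $3$ for $d\le4$ and $2+\Theta(d^{-1/3})$ for large $d$. For $1<\alpha\le2$, we also show that the largest $\theta$ for which $e^{\theta h_\alpha}$ is always concave is $2(2-\alpha)/d+\Theta(d^{-4/3})$. For Tsallis entropy we find the exact range in every dimension. The main tool is a dimension-free inequality between $\nabla^2\log v$ and the variance of $\Delta v/v$.

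**Index Terms**—Rényi entropy, Tsallis entropy, entropy power inequality, heat flow, Sibson's mutual information.

## I. Introduction

The growth of entropy under Gaussian noise is a basic subject of information theory. The first derivative of the entropy in the noise variance is a Fisher information. The second derivative is controlled by Costa's strengthening of the entropy power inequality [1], which was introduced to study the Gaussian interference channel.

The setting is as follows. Let $X$ be a random vector in $\mathbb R^d$ and let $Z$ be an independent standard Gaussian vector. The density $u_t$ of $X+\sqrt{2t}\,Z$ solves the heat equation $\partial_tu=\Delta u$. Its Rényi and Tsallis entropies of order $\alpha>0$ are

$$
h_\alpha(t)=\frac1{1-\alpha}\log\int u_t^\alpha,\qquad S_\alpha(t)=\frac1{1-\alpha}\Big(\int u_t^\alpha-1\Big).
$$

At $\alpha=1$ both are defined to be the Shannon entropy. Costa's theorem says that $e^{2h_1/d}$ is concave in $t$. In particular, so is $h_1$.

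Other orders have their own meaning. The difference $h_\alpha(X+\sqrt{2t}Z)-h_\alpha(\sqrt{2t}Z)$ is Sibson's mutual information [2] of order $1/\alpha$ across a Gaussian channel of noise variance $2t/\alpha$. For $\alpha>1$, concavity of $h_\alpha$ is log-convexity of the $L^\alpha$ norm along the heat flow.

Costa's theorem does not carry over literally, since $e^{2h_\alpha/d}$ is always concave only for $\alpha=1$ [3]. Weaker statements are known. On the line, $h_\alpha$ is concave for $0<\alpha\le3$ [4]. In every dimension, $S_\alpha$ is concave for $1\le\alpha\le3$ [5]. For Rényi entropy in general dimension, the best result is due to Wu and Yu [6]: if $1\le\alpha\le2$, then $h_\alpha$ is concave, and so is $e^{\theta h_\alpha}$ for $0<\theta\le2(2-\alpha)/d$.

These results leave open whether $h_\alpha$ is concave up to order $3$ in all dimensions, as it is on the line and as Tsallis entropy is. They also leave open which orders below $1$ are valid when $d\ge2$, and whether the exponent $2(2-\alpha)/d$ can be improved.

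### A. Contributions

We answer these three questions. Put

$$
\underline\alpha_d=\frac{2(d-1)^2}{2d^2+1}.
$$

Our main result, Theorem 4, is that $h_\alpha$ is concave for all $X$ in $\mathbb R^d$ exactly when $\underline\alpha_d\le\alpha\le\overline\alpha_d$. Here $\overline\alpha_d=3$ for $d\le4$, and

$$
2+\tfrac1{73}\,d^{-1/3}\le\overline\alpha_d\le2+(3+o(1))\,d^{-1/3}.
$$

Thus concavity holds in all dimensions if and only if $1\le\alpha\le2$. Order $3$ already fails in dimension $150$.

Theorem 3 treats the entropy power. It shows that the exponent of [6] is correct to first order in $1/d$, and that for $1<\alpha\le2$ it can be increased by a term of exact order $d^{-4/3}$. In particular, order $2$ has a positive exponent in every dimension. Theorem 1 shows that the range for Tsallis entropy is exactly $\underline\alpha_d\le\alpha\le3$.

The proofs work under the probability density proportional to $u_t^\alpha$, which is the optimal output distribution in Sibson's information. Under this density, the second derivative of $h_\alpha$ is a combination of two nonnegative functionals, with coefficients affine in $\alpha$. Above order $2$ the coefficients have opposite signs. The problem is then to compare the two functionals, which is done in Theorem 2.

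We do not determine the exact value of $\overline\alpha_d$ for $d\ge5$, or the best constants in front of $d^{-1/3}$ and $d^{-4/3}$.

### B. Related work

A short proof of Costa's theorem was given by Villani [7], and inequality (10) below is the step used there. Tsallis entropy along the heat flow was studied on the line in [4], [8]. The case $1\le\alpha\le3$ of the positive part of Theorem 1 is due to Sun [5]. The results of [6] also cover weighted manifolds. Savaré and Toscani [9] extended Costa's theorem in another direction, by matching each Rényi order with a nonlinear diffusion.

The number $2/\underline\alpha_d$ is the exponent of Bakry and Émery [10], and identity (12) is a Euclidean form of their computation. Dolbeault, Esteban and Loss [11] showed that this exponent is the limit of the heat flow method for interpolation inequalities on the sphere. Example 1 plays the same role in $\mathbb R^d$.

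### C. Overview

Section II reduces the problem to a static variational one. Section III finds the orders for which some form of Costa's inequality survives. Section IV proves the dimension-free inequality and gives functions that show its sharpness. Section V derives the optimal exponents and the range of concavity. The approximation arguments and one computation are in the appendices.

### D. Notation

Logarithms are natural, and integrals are over $\mathbb R^d$. For a matrix, $|M|$ is the Frobenius norm. Orders $\alpha$ are always positive, so for $d=1$ the condition $\alpha\ge\underline\alpha_1=0$ is void.

A smooth function $v\ge0$, not identically zero, is *admissible* if $v$, $\nabla v$, $\Delta v$ and $|\nabla v|^2/v$ are square integrable. The last ratio is set to $0$ where $v=0$. For such $v$ we write

$$
N=\int v^2,\quad J=\int|\nabla v|^2,\quad A=\int(\Delta v)^2,\quad B=\int\Delta v\,\frac{|\nabla v|^2}{v}.
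$$

A smooth function $v>0$ is *regular* if $v\le Ce^{-c|x|^2}$ for some $C,c>0$, and all derivatives of $\log v$ have at most polynomial growth. Regular functions are admissible. Where $v>0$, we put

$$
p=\nabla\log v,\qquad H=\nabla^2\log v,\qquad q=|p|^2,\qquad s=\frac{\Delta v}{v}=\operatorname{tr}H+q.
$$

The symbol $\mathbb E$ denotes expectation under the density $v^2/N$. Hence $J=N\,\mathbb Eq$, $A=N\,\mathbb Es^2$ and $B=N\,\mathbb E[sq]$.

## II. The Costa Exponent

### A. Definition

One quantity describes the concavity of both the entropy and its exponentials.

**Definition 1.** The *Costa exponent* $\theta_d(\alpha)$ is the supremum of the real numbers $\theta$ such that

$$
h_\alpha''(t)+\theta\,h_\alpha'(t)^2\le0 \tag{1}
$$

for all $t>0$ and all bounded $X$ in $\mathbb R^d$. It is $-\infty$ if there is no such number.

Inequality (1) says that $e^{\theta h_\alpha}/\theta$ is concave or, when $\theta=0$, that $h_\alpha$ is concave. So $h_\alpha$ is always concave if and only if $\theta_d(\alpha)\ge0$. For $\alpha\ne1$, these concavity statements extend from bounded $X$ to every $X$ with finite $h_\alpha$, as shown in Appendix A.

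For admissible $v$, define

$$
Q_\alpha(v)=\frac\alpha2A+\Big(1-\frac\alpha2\Big)B,\qquad F_\alpha(v)=\frac{N\,Q_\alpha(v)}{J^2}+1-\alpha. \tag{2}
$$

Both are affine in $\alpha$, and $F_\alpha$ is unchanged by dilating $v$ or multiplying it by a constant.

**Lemma 1.** *For every $\alpha>0$ the following hold.*

1. *Every admissible function is a limit of regular functions, and also of compactly supported admissible functions, in the sense that $N,J,A,B$ converge.*
2. *$\theta_d(\alpha)=\inf F_\alpha(v)$, where $v$ ranges over admissible functions or, equivalently, over regular ones.*
3. *$S_\alpha$ is concave for all bounded $X$ if and only if $Q_\alpha(v)\ge0$ for all admissible $v$.*

*Proof:* See Appendix A. ∎

### B. Integration by parts

For regular $v$ and real $\tau$, put $M_\tau=H+(1-\tau)\,pp^{\mathsf T}$. Then $\operatorname{tr}M_\tau=s-\tau q$.

**Lemma 2.** *Let $v$ be regular. Let $g$ be smooth with $g$ and $g'$ bounded, and let $s_0$ be a constant. Then*

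$$
\mathbb E[s+q]=0,\qquad \mathbb E\langle p,\nabla q\rangle=-\mathbb E[q(s+q)], \tag{3}
$$

$$
\mathbb E\Big[g(q)|H|^2+\tfrac12g'(q)|\nabla q|^2\Big]=\mathbb E\Big[(s-s_0)\big(g(q)(s+q)+g'(q)\langle p,\nabla q\rangle\big)\Big], \tag{4}
$$

$$
\mathbb E|M_\tau|^2=\mathbb E\big[s^2+\tau sq-\tau(1-\tau)q^2\big]. \tag{5}
$$

*Proof:* Since $\operatorname{div}(v^2p)=v^2(s+q)$, we have

$$
\mathbb E\langle p,\nabla\phi\rangle=-\mathbb E[\phi(s+q)] \tag{6}
$$

whenever $\phi$ and $\nabla\phi$ have polynomial growth. The choices $\phi=1$ and $\phi=q$ give (3).

Bochner's formula for $\log v$ reads

$$
\frac{\operatorname{div}(v^2\nabla q)}{2v^2}=\tfrac12\Delta q+\langle p,\nabla q\rangle=|H|^2+\langle p,\nabla s\rangle.
$$

Multiply by $g(q)$ and take expectations. The left side becomes $-\frac12\mathbb E[g'(q)|\nabla q|^2]$. Applying (6) to $\phi=g(q)(s-s_0)$ on the right gives (4). The case $g=1$, $s_0=0$ is

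$$
\mathbb E|H|^2=\mathbb E[s(s+q)]. \tag{7}
$$

Finally, $\nabla q=2Hp$, so

$$
|M_\tau|^2=|H|^2+(1-\tau)\langle p,\nabla q\rangle+(1-\tau)^2q^2.
$$

Identity (5) now follows from (3) and (7). ∎

### C. The two functionals

For admissible $v$, set

$$
\Gamma=\frac{N(A+B)}{J^2},\qquad V=\frac{NA}{J^2}-1.
$$

Then (2) becomes

$$
F_\alpha=\Big(1-\frac\alpha2\Big)\Gamma+(\alpha-1)V. \tag{8}
$$

For regular $v$, identities (3) and (7) give

$$
\Gamma=\frac{\mathbb E|H|^2}{(\mathbb Eq)^2},\qquad V=\frac{\operatorname{Var}(s)}{(\mathbb Eq)^2}. \tag{9}
$$

Moreover, $|H|^2\ge(\operatorname{tr}H)^2/d$ and $\mathbb E\operatorname{tr}H=-2\,\mathbb Eq$. Therefore

$$
\Gamma\ge\frac4d. \tag{10}
$$

For $1\le\alpha\le2$, relations (8), (10) and $V\ge0$ recover the bound $\theta_d(\alpha)\ge2(2-\alpha)/d$ of [6].

## III. Orders with a Finite Exponent

We first identify the orders for which (1) holds with some $\theta$, possibly negative. Two examples locate the endpoints.

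**Example 1.** Let $d\ge2$ and $v=(1+z)^{-(d-1)}$, where $z=|x|^2$. This function is admissible, and

$$
s=\frac{2d(d-1)(z-1)}{(1+z)^2},\qquad q=\frac{4(d-1)^2z}{(1+z)^2}.
$$

Both $A$ and $B$ are integrals of quadratic polynomials in $z$ against the weight $z^{d/2-1}(1+z)^{-2d-2}$. After normalization, this weight has first moment $d/(3d+2)$ and second moment $(d+2)/(3(3d+2))$. It follows that

$$
\frac BA=-\frac{(d-1)^2}{d(d+2)},\qquad Q_\alpha(v)=\frac{(2d^2+1)A}{2d(d+2)}\,(\alpha-\underline\alpha_d).
$$

So $Q_\alpha(v)$ vanishes at $\underline\alpha_d$ and is negative below it.

**Example 2.** Let $\chi\ge0$ be smooth and compactly supported, with $\chi(0)>0$. The ratio $|\nabla\chi|^2/\chi$ is bounded, as it is for every nonnegative function with bounded Hessian. Put $\rho=(x_1^2+\varepsilon^2)^{1/2}$ and $v=\rho^{3/2}\chi$. On the support of $\chi$, uniformly in $0<\varepsilon\le1$,

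$$
\Delta v=\tfrac34\chi\rho^{-1/2}+O(1+\varepsilon^2\rho^{-5/2}),\qquad \frac{|\nabla v|^2}{v}=\tfrac94\chi\rho^{-1/2}+O(1+\varepsilon^2\rho^{-5/2}).
$$

Let $L=\int\chi^2/\rho$, which tends to infinity as $\varepsilon\to0$. The error terms contribute $O(1)$ to $A$ and $B$, so $A=\frac9{16}L+O(1)$ and $B=\frac{27}{16}L+O(1)$. Hence

$$
Q_\alpha(v)=\tfrac9{16}(3-\alpha)L+O(1).
$$

For any $\alpha>3$, this is negative when $\varepsilon$ is small.

**Theorem 1.** *For $d\ge1$ and $\alpha>0$, the following are equivalent:*

1. *$\underline\alpha_d\le\alpha\le3$;*
2. *$S_\alpha$ is concave for every bounded $X$ in $\mathbb R^d$;*
3. *$\theta_d(\alpha)>-\infty$.*

*When they hold, $\theta_d(\alpha)\ge1-\alpha$. For $d\ge2$, equality holds at $\alpha=\underline\alpha_d$.*

*Proof:* Let $v$ be regular. Identity (5) with $\tau=1/3$ gives

$$
\frac{Q_3(v)}N=\tfrac12\,\mathbb E[3s^2-sq]=\tfrac12\,\mathbb E\big[|M_{1/3}|^2+2(\operatorname{tr}M_{1/3})^2\big]\ge0. \tag{11}
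$$

For $d\ge2$ and $\tau=d/(d-1)$, it gives

$$
0\le\mathbb E\Big[|M_\tau|^2-\frac{(\operatorname{tr}M_\tau)^2}d\Big]=\mathbb E\Big[\frac{d-1}d\,s^2+\frac{d+2}{d-1}\,sq\Big]=\frac{2d^2+1}{d(d-1)}\cdot\frac{Q_{\underline\alpha_d}(v)}N. \tag{12}
$$

For $d=1$ we have $|M_1|^2=(s-q)^2$. Then (5) yields $3\,\mathbb E[sq]=\mathbb Eq^2$, so $Q_0(v)=B\ge0$.

Since $Q_\alpha$ is affine in $\alpha$, it is nonnegative for $\underline\alpha_d\le\alpha\le3$. By Lemma 1 and (2), statement 1) therefore implies 2) and the bound $\theta_d(\alpha)\ge1-\alpha$, and hence also 3). Example 1 gives equality at $\underline\alpha_d$.

Suppose now that 1) fails. Examples 1 and 2 provide an admissible $v$ with $Q_\alpha(v)<0$, so 2) fails. By Lemma 1 we may take $v$ compactly supported. Add to $v$ the function $R^{(1-d)/2}\chi((x-x_R)/R)$, with $\chi$ as in Example 2 and $x_R$ chosen so that the supports are disjoint. This increases $N$ by a positive constant times $R$. It changes $J$ by $O(R^{-1})$, and $A$ and $B$ by $O(R^{-3})$. Thus $F_\alpha\to-\infty$ as $R\to\infty$, and 3) fails. ∎

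## IV. Comparing the Two Functionals

### A. A dimension-free inequality

For $\alpha>2$, the coefficient of $\Gamma$ in (8) is negative, so we need an upper bound on $\Gamma$ in terms of $V$. The relevant case is that of small $V$, when $v$ is close to an eigenfunction of the Laplacian.

**Theorem 2.** *In every dimension, each admissible function satisfies*

$$
\Gamma\le\max\{145\,V,\ 13\,V^{3/4}\}. \tag{13}
$$

*Consequently, in dimension $d$,*

$$
V\ge\frac{\Gamma}{145\,d^{1/3}}. \tag{14}
$$

*Proof:* By Lemma 1 we may assume that $v$ is regular. After a dilation, $\mathbb Eq=1$. Put

$$
b=q-1,\qquad c=s+1,\qquad \delta=(\mathbb Eb^2)^{1/2},\qquad y=(\mathbb Ec^2)^{1/2}.
$$

By (3), both $b$ and $c$ have mean zero, and $s+q=b+c$. By (7) and (9),

$$
V=y^2,\qquad \Gamma=y^2+\mathbb E[bc]\le y(y+\delta). \tag{15}
$$

If $\mathbb E[bc]\le0$, then $\Gamma\le V$ and (13) holds. Assume from now on that $\mathbb E[bc]>0$, so that $\delta,y>0$. We will show that

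$$
\delta\le\max\{144\,y,\ 12\sqrt y\}. \tag{16}
$$

We first bound the gradient of $q$, using a weight adapted to the size of its fluctuations. Take

$$
g(q)=\frac\pi2+\arctan\frac b\delta,\qquad g'(q)=\frac{\delta}{\delta^2+b^2},
$$

and let $T=\mathbb E[g'(q)|\nabla q|^2]$. We have

$$
0<g<\pi,\qquad q\,g'(q)\le\frac1\delta+\frac12,\qquad \mathbb E\frac1{g'(q)}=2\delta.
$$

Apply (4) with $s_0=-1$ and drop the nonnegative term $g(q)|H|^2$. By the Cauchy–Schwarz inequality,

$$
\begin{aligned}
\frac T2&\le\pi\,\mathbb E|c(b+c)|+\sqrt{T\;\mathbb E[q\,g'(q)\,c^2]}\\
&\le\pi y(y+\delta)+\frac T4+y^2\Big(\frac1\delta+\frac12\Big).
\end{aligned}
$$

Therefore

$$
T\le4\pi y(y+\delta)+\frac{4y^2}\delta+2y^2. \tag{17}
$$

Next we bound $\delta$ in terms of $T$. By (3),

$$
\delta^2\le\mathbb E[b(b+c)]=\mathbb E[q(s+q)]=-\mathbb E\langle p,\nabla q\rangle.
$$

On $\{q\le2\}$ we have $|\langle p,\nabla q\rangle|\le\sqrt2\,|\nabla q|$. This set contributes at most

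$$
\sqrt{2T\,\mathbb E[1/g'(q)]}=2\sqrt{\delta T}.
$$

On $\{q>2\}$ we have $|\langle p,\nabla q\rangle|\le2q|H|\le4b|H|$. This set contributes at most $4\delta\sqrt\Gamma$. Dividing by $\delta^2$, we obtain

$$
1\le2\sqrt{T/\delta^3}+4\sqrt{\Gamma/\delta^2}. \tag{18}
$$

Suppose that (16) fails, and put $\eta=1/144$. Then $y/\delta<\eta$ and $y/\delta^2<\eta$. By (17) and (15),

$$
\frac T{\delta^3}\le4\pi\eta(1+\eta)+6\eta^2<0.09,\qquad \frac\Gamma{\delta^2}\le\eta(1+\eta)<0.007.
$$

The right side of (18) is then less than $0.6+0.34$, a contradiction. This proves (16).

From (15) and (16) we get $\Gamma\le V+\max\{144V,\,12V^{3/4}\}$. If the second term of the maximum is the larger one, then $V<1$ and hence $V\le V^{3/4}$. This proves (13).

Finally, (13) gives $V\ge\min\{\Gamma/145,\ (\Gamma/13)^{4/3}\}$. Since $13^{4/3}<31$ and $\Gamma^{1/3}\ge(4/d)^{1/3}$ by (10), inequality (14) follows. ∎

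### B. Thin shells

The power $3/4$ in (13) is best possible. To see this we use

$$
v_\lambda(x)=|x|^{-d/2}\exp\Big(-\frac\lambda2(\log|x|)^2\Big),\qquad\lambda>0,
$$

extended by zero at the origin. For large $\lambda$, the measure $v_\lambda^2\,dx$ is concentrated on a thin shell around the unit sphere.

**Lemma 3.** *The function $v_\lambda$ is admissible. With $n=d/2-1$ and $P=n^2+\lambda/2$, it satisfies*

$$
V=e^{2/\lambda}\,\frac{(P-1)^2+\lambda^2/2+2\lambda}{P^2}-1,\qquad \Gamma=e^{2/\lambda}\,\frac{\lambda^2+(3-n)\lambda+d(n-1)^2}{P^2}. \tag{19}
$$

*For $\lambda=d^{4/3}/2$ and $d\to\infty$,*

$$
V=(6+o(1))\,d^{-4/3},\qquad \Gamma=\frac4d+(4+o(1))\,d^{-4/3}. \tag{20}
$$

*Proof:* See Appendix B. ∎

A Gaussian has $\Gamma=4/d$ and $V=2/d$. The shell has asymptotically the same $\Gamma$, but its $V$ is smaller by a factor of order $d^{1/3}$. This gap is what destroys concavity above order $2$.

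## V. Costa's Inequality in Dimension $d$

### A. The optimal exponent

**Theorem 3.** *The Costa exponent satisfies the following bounds.*

1. *For $\underline\alpha_d\le\alpha\le1$,*
$$
\frac{4d-1}{2d^2+1}\le\theta_d(\alpha)\le\frac2d.
$$
2. *For $1\le\alpha\le2+\frac1{73}d^{-1/3}$,*
$$
\theta_d(\alpha)\ge\frac{2(2-\alpha)}d+\frac{4(\alpha-1)}{145\,d^{4/3}}>0.
$$
3. *As $d\to\infty$, uniformly in $1\le\alpha\le3$,*
$$
\theta_d(\alpha)\le\frac{2(2-\alpha)}d+\frac{4\alpha-2+o(1)}{d^{4/3}}.
$$

*In particular, $\theta_d(\alpha)=2(2-\alpha)/d+\Theta(d^{-4/3})$ for each fixed $\alpha\in(1,2]$.*

*Proof:* We use Lemma 1 throughout.

1) For regular $v$, the proof of Theorem 1 gives

$$
F_{\underline\alpha_d}(v)\ge1-\underline\alpha_d=\frac{4d-1}{2d^2+1}.
$$

By (8) and (10), $F_1(v)=\Gamma/2\ge2/d$, and $2/d$ exceeds $(4d-1)/(2d^2+1)$. The lower bound follows because $F_\alpha(v)$ is affine in $\alpha$. For the upper bound take $X=0$, for which $h_\alpha(t)=\frac d2\log t+\text{const}$.

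2) By (8) and (14), we have $F_\alpha\ge k\,\Gamma$ with

$$
k=1-\frac\alpha2+\frac{\alpha-1}{145\,d^{1/3}}.
$$

In the stated range $k>0$. This is clear for $\alpha\le2$. For larger $\alpha$ it follows from $1-\alpha/2\ge-1/(146\,d^{1/3})$. Hence $F_\alpha\ge4k/d$ by (10).

3) Substitute (20) into (8). ∎

### B. The range of concavity

**Theorem 4.** *For each $d\ge1$ there is a number $\overline\alpha_d\in(2,3]$ such that $h_\alpha$ is concave for every bounded $X$ in $\mathbb R^d$ if and only if*

$$
\frac{2(d-1)^2}{2d^2+1}\le\alpha\le\overline\alpha_d.
$$

*The sequence $\overline\alpha_d$ is nonincreasing. It equals $3$ for $d\le4$ and is less than $3$ for $d\ge150$. Moreover,*

$$
2+\tfrac1{73}\,d^{-1/3}\le\overline\alpha_d\le2+(3+o(1))\,d^{-1/3}. \tag{21}
$$

*Consequently, $h_\alpha$ is concave in every dimension if and only if $1\le\alpha\le2$.*

*Proof:* By Lemma 1, $\theta_d$ is an infimum of affine functions of $\alpha$. The set $\{\alpha>0:\theta_d(\alpha)\ge0\}$ is therefore an interval, closed in $(0,\infty)$. By Theorem 1 it lies in $[\underline\alpha_d,3]$. By Theorem 3 it contains every order between $\underline\alpha_d$ and $2+\frac1{73}d^{-1/3}$. This proves the first assertion and the lower bound in (21).

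For the upper bound, fix $K>3$ and take $\alpha=2+Kd^{-1/3}$. Part 3) of Theorem 3 gives

$$
\theta_d(\alpha)\le(6-2K+o(1))\,d^{-4/3},
$$

which is negative for large $d$.

For small dimensions, let $v$ be regular. By (3), $\mathbb E\operatorname{tr}M_{1/3}=-\frac43\mathbb Eq$. Combining (11) with $|M|^2\ge(\operatorname{tr}M)^2/d$ and Jensen's inequality gives

$$
F_3(v)\ge\frac12\Big(2+\frac1d\Big)\frac{16}9-2=\frac{2(4-d)}{9d}.
$$

Thus $\overline\alpha_d=3$ for $d\le4$.

If $v$ is admissible on $\mathbb R^d$, then $v(x)e^{-\varepsilon x_{d+1}^2}$ is admissible on $\mathbb R^{d+1}$. Its value of $F_\alpha$ tends to $F_\alpha(v)$ as $\varepsilon\to0$. Hence $\theta_{d+1}\le\theta_d$, and $\overline\alpha_d$ is nonincreasing.

Next take $d=150$ and $\lambda=500$ in (19). This gives

$$
V=e^{1/250}\,\frac{32901625}{5726^2}-1<0.00752,\qquad \Gamma=e^{1/250}\,\frac{1013850}{5726^2}>0.031.
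$$

So $F_3=2V-\Gamma/2<0$, and $\overline\alpha_{150}<3$.

The last assertion follows because $\underline\alpha_d<1$ tends to $1$ and $\overline\alpha_d>2$ tends to $2$. ∎

## VI. Conclusion

The Rényi entropy is concave along the heat flow in all dimensions exactly for the orders between $1$ and $2$. In a fixed dimension, the lower endpoint is given by the Bakry–Émery exponent and is shared with Tsallis entropy. The upper endpoint remains $3$ for Tsallis entropy, but for Rényi entropy it decreases to $2$ at the rate $d^{-1/3}$. The inequality that gives this rate also gives the order of the second term in the optimal entropy power exponent. The exact value of $\overline\alpha_d$ for $d\ge5$ remains open, as does the first dimension in which it falls below $3$.

## Appendix A: Proof of Lemma 1

*Derivatives along the flow.* Let $X$ be bounded. Then $\log u_t(x)+|x|^2/(4t)$ is the logarithm of the Laplace transform of a compactly supported measure, so its derivatives in $x$ are bounded. Hence $v=u_t^{\alpha/2}$ is regular, locally uniformly in $t>0$. This justifies the differentiations and integrations by parts below.

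With $\kappa=2/\alpha-1$, the heat equation becomes

$$
\partial_tv=\Delta v+\kappa\,\frac{|\nabla v|^2}v.
$$

It follows that

$$
N'=\frac{4(1-\alpha)}\alpha J,\qquad J'=-2(A+\kappa B)=-\frac4\alpha\,Q_\alpha(v).
$$

Thus $S_\alpha'=4J/\alpha$ and $h_\alpha'=4J/(\alpha N)$. At $\alpha=1$ these formulas are de Bruijn's identity. Differentiating again gives

$$
S_\alpha''=-\frac{16}{\alpha^2}\,Q_\alpha(v),\qquad -\frac{h_\alpha''}{(h_\alpha')^2}=F_\alpha(v). \tag{22}
$$

So $\theta_d(\alpha)$ is at least the infimum of $F_\alpha$ over regular functions. Likewise, nonnegativity of $Q_\alpha$ on regular functions implies concavity of $S_\alpha$.

*Approximation.* Let $v$ be admissible. Choose a smooth compactly supported $\chi$ with values in $[0,1]$ and equal to $1$ near the origin, and put $\chi_R(x)=\chi(x/R)$. Then

$$
\frac{|\nabla(v\chi_R)|^2}{v\chi_R}=\chi_R\frac{|\nabla v|^2}v+2\langle\nabla v,\nabla\chi_R\rangle+v\,\frac{|\nabla\chi_R|^2}{\chi_R}. \tag{23}
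$$

Since $|\nabla\chi|^2/\chi$ is bounded, the right side tends to $|\nabla v|^2/v$ in $L^2$ as $R\to\infty$. The function $v\chi_R$, its gradient and its Laplacian also converge in $L^2$. Hence $N,J,A,B$ converge.

If $v$ is compactly supported, consider the regular functions

$$
w=(v+\eta)\,e^{-\varepsilon|x|^2},\qquad\eta,\varepsilon>0. \tag{24}
$$

Let $\eta\to0$ and then $\varepsilon\to0$. The product rule (23) and dominated convergence again give convergence of $N,J,A,B$. This proves part 1).

*Unbounded inputs.* For general $X$, let $u_{t,R}$ be the density obtained by conditioning on $|X|\le R$. Then $\Pr(|X|\le R)\,u_{t,R}$ increases to $u_t$. For $\alpha\ne1$, the entropies of $u_{t,R}$ converge to those of $u_t$ by monotone convergence. For $\alpha=1$, they converge by dominated convergence when $u_t$ has Gaussian decay. Finite pointwise limits of concave functions are concave. So concavity of $S_\alpha$, $h_\alpha$ or $e^{\theta h_\alpha}/\theta$ passes from bounded inputs to these inputs.

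*The converse bounds.* Let $w$ be as in (24), and let $X$ have density proportional to $w^{2/\alpha}$. This density has the form $m(x)e^{-a|x|^2}$ with $a>0$. Here $m$ is bounded below by a positive constant, and $m$ and all its derivatives are bounded. With $\sigma=(1+4at)^{-1}$ and $\gamma$ the standard Gaussian measure,

$$
u_t(x)=\sigma^{d/2}e^{-a\sigma|x|^2}\int m\big(\sigma x+\sqrt{2t\sigma}\,z\big)\,d\gamma(z).
$$

Thus $u_t^{\alpha/2}$ is regular uniformly for $t$ in bounded subsets of $[0,\infty)$. Formula (22) applies to it, and $N,J,A,B$ are continuous at $t=0$.

If (1) holds for all bounded inputs, it holds for this $X$ by the previous paragraph. Letting $t\to0$ gives $F_\alpha(w)\ge\theta$. In the same way, concavity of $S_\alpha$ for bounded inputs gives $Q_\alpha(w)\ge0$. By the approximation above, both conclusions extend to every admissible function. This proves parts 2) and 3). ∎

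## Appendix B: Proof of Lemma 3

The function $v_\lambda$ and its derivatives vanish faster than any power of $r=|x|$ at the origin and at infinity. The same holds for $|\nabla v_\lambda|^2/v_\lambda$, so $v_\lambda$ is admissible.

Put $U=1+\lambda\log r$. The radial formulas for the gradient and the Laplacian give

$$
q=\frac{(n+U)^2}{r^2},\qquad s=\frac{U^2-n^2-\lambda}{r^2}.
$$

Under $\mathbb E$, the variable $\log r$ is centered Gaussian with variance $1/(2\lambda)$. Hence $\mathbb E\,r^{-2k}=e^{k^2/\lambda}$. Under the probability measure obtained by tilting with $r^{-2k}$, the variable $U$ is Gaussian with mean $1-k$ and variance $\lambda/2$.

Taking $k=1$ gives $\mathbb Eq=e^{1/\lambda}P$. For $k=2$, the first four moments of $U$ are

$$
-1,\qquad 1+\frac\lambda2,\qquad -1-\frac{3\lambda}2,\qquad 1+3\lambda+\frac{3\lambda^2}4.
$$

Expanding $(U^2-n^2-\lambda)^2$ and $(U^2-n^2-\lambda)(2U^2+2nU-\lambda)$, and using $2(n+1)=d$, we find

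$$
\begin{aligned}
\mathbb Es^2&=e^{4/\lambda}\big[(P-1)^2+\lambda^2/2+2\lambda\big],\\
\mathbb E[s(s+q)]&=e^{4/\lambda}\big[\lambda^2+(3-n)\lambda+d(n-1)^2\big].
\end{aligned}
$$

Division by $(\mathbb Eq)^2$ gives (19).

For $\lambda=d^{4/3}/2$, we have $P=\frac{d^2}4\big(1+O(d^{-2/3})\big)$. Therefore

$$
V=\frac2\lambda+\frac{\lambda^2}{2P^2}+O(d^{-2})=6\,d^{-4/3}+O(d^{-2})
$$

and

$$
\Gamma=\frac{16}{d^4}\Big(\frac{d^3}4+\frac{d^{8/3}}4\Big)\big(1+O(d^{-2/3})\big)=\frac4d+4\,d^{-4/3}+O(d^{-5/3}).
$$

This proves (20). ∎

## References

[1] M. H. M. Costa, "A new entropy power inequality," *IEEE Trans. Inf. Theory*, vol. 31, no. 6, pp. 751–760, 1985.

[2] R. Sibson, "Information radius," *Z. Wahrscheinlichkeitstheorie verw. Gebiete*, vol. 14, pp. 149–160, 1969.

[3] H. Wu and L. Yu, "Entropic isoperimetric and Cramér–Rao inequalities for Rényi–Fisher information," arXiv:2504.01837, 2025.

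[4] H. Wu, L. Yu, and L. Guo, "On the complete monotonicity of Rényi entropy," arXiv:2312.01819, 2023.

[5] L. Sun, "Concavity of Tsallis entropy and Tsallis entropy power along heat flow," arXiv:2601.12944, 2026.

[6] H. Wu and L. Yu, "On the concavity of Rényi entropy and Rényi entropy power along heat flows on manifolds," arXiv:2611.13040, 2026.

[7] C. Villani, "A short proof of the 'concavity of entropy power'," *IEEE Trans. Inf. Theory*, vol. 46, no. 4, pp. 1695–1696, 2000.

[8] L.-C. Hung, "Generalization of completely monotone conjecture for Tsallis entropy," arXiv:2212.09269, 2022.

[9] G. Savaré and G. Toscani, "The concavity of Rényi entropy power," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, pp. 2687–2693, 2014.

[10] D. Bakry and M. Émery, "Diffusions hypercontractives," in *Séminaire de Probabilités XIX*, Lecture Notes in Math., vol. 1123. Springer, 1985, pp. 177–206.

[11] J. Dolbeault, M. J. Esteban, and M. Loss, "Interpolation inequalities on the sphere: linear vs. nonlinear flows," arXiv:1509.09099, 2015.
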